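\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\cal R}}
\newcommand{\B}{{\cal B}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}

\begin{document}
\begin{center}
{\large A SHORT PROOF OF MINASYAN'S THEOREM ON\\ RESIDUALIZING HOMOMORPHISMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In $2004$ A. Minasyan constructed hyperbolic quotients of a hyperbolic group $G$ onto which given
$G$-subgroups surject, and which preserve distances, conjugacy and centralizers on a given quasiconvex
subset. We prove his theorem in full using nearest point projections in the Cayley graph of $G$.
No diagrams or auxiliary spaces are needed. The only small cancellation result we use is a Greendlinger
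lemma, which we prove in about a page.
\end{abstract}

\section{Introduction}
Let $G$ be a hyperbolic group with a finite symmetric generating set $\cal A$, and let $(\Gamma,d)$ be its
Cayley graph. A quotient of $G$ always carries the word metric defined by the image of $\cal A$.
A set $Q\subseteq G$ is {\it quasiconvex} if, for some $\eta\ge 0$, all geodesics with endpoints in $Q$ stay
within distance $\eta$ of $Q$.

Virtually cyclic groups are called {\it elementary}. For a non-elementary subgroup $H\le G$ we write $E(H)$
for the largest finite subgroup of $G$ normalized by $H$. Following A. Ol'shanskii \cite{Olsh}, such an $H$ is a
{\it $G$-subgroup} if every finite subset of $G$ is mapped injectively to some non-elementary hyperbolic
quotient of $G$ onto which $H$ surjects.

\vspace{.15cm}
\underline{\bf Definition.} A quasiconvex set $Q$ is {\it small relative to} a subgroup $H$ if
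$$H \nsubseteq P_1Q^{-1}QP_2 \quad \mbox{for all finite } P_1,P_2\subset G. \eqno (*)$$

Our purpose is to give a new proof of the following result of A. Minasyan \cite[Thm. 1]{Min}.

\begin{thm} \label{mainthm} Let $G$ be a non-elementary hyperbolic group with $G$-subgroups $H_1,\dots,H_k$ and
non-elementary subgroups $H'_1,\dots,H'_{k'}$. Let $Q\subseteq G$ be quasiconvex and small relative to each
$H_i$. Then there is an epimorphism $\phi:G\to G_1$ with the following properties.

$\bf 1)$ The group $G_1$ is hyperbolic and non-elementary.

$\bf 2)$ The restriction $\phi|_Q$ preserves distances, and $\phi$ takes quasiconvex subsets of $Q$ to
quasiconvex subsets of $G_1$.

$\bf 3)$ $\phi(H_i)=G_1$ for all $i$.

$\bf 4)$ Elements $a,b\in Q$ are conjugate in $G$ exactly when $\phi(a),\phi(b)$ are conjugate in $G_1$.

$\bf 5)$ $C_{G_1}(\phi(a))=\phi(C_G(a))$ for all $a\in Q$.

$\bf 6)$ The kernel of $\phi$ is torsion-free.

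$\bf 7)$ The conjugacy classes of elements of finite order in $G$ correspond bijectively, via $\phi$, to those in $G_1$.

$\bf 8)$ All the subgroups $\phi(H'_i)$ are non-elementary.

$\bf 9)$ $E(G_1)=\phi(E(G))$.
\end{thm}

For finite $Q$, parts 1)--8) go back to \cite{Olsh}. The proof in \cite{Min} rests on the theory of circular and
annular diagrams developed there, and for 4)--7) it refers to the proofs in \cite{Olsh}. It handles $(*)$ through
limit sets and the Baire category theorem. For 9) it also needs the stability of $(*)$ under unions and a theorem
on products of quasiconvex subgroups.

None of this is used below. We quote only the basic facts on hyperbolic groups collected in section
\ref{prelim} and B. H. Neumann's lemma on coset coverings. The proof has three parts.
First, $(*)$ directly provides an element of $H_i$ whose axis cannot be followed for long by geodesics with ends in
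a translate of $Q$ (lemma \ref{transverse}). Second, long powers of this element, separated by fixed
elements, form small cancellation relators (section \ref{construction}). Third, we prove a Greendlinger lemma
(lemma \ref{green}) and deduce 1)--8) from it by shortening arguments. Part 9) is then a formal consequence
of 7) and 8).

Several of the ideas come from earlier work. The statement of lemma \ref{green} is not new: versions
of it are due to Ol'shanskii \cite[Lemma 6.6]{Olsh} and Delzant \cite{Delzant}. Enlarging a subgroup of the kernel step
by step, by ping-pong, is Gromov's windmill method, developed in \cite{DGO,Coulon} for coned-off spaces and in
\cite{CMM,BDDKPS} for projection complexes. A different argument without coning off is given in
\cite{CL}; see \cite{LL} for a comparison. The point that appears to be new is Step 1 in the proof of lemma
\ref{green}. There the bound on projections needed for the next ping-pong is deduced from the Greendlinger property
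already established, so no convex windmill has to be maintained. Lemma \ref{proj}(c) is a form of the Behrstock
inequality (see \cite{BBF}). Lemma \ref{transverse} is close to \cite[Lemmas 3.8, 3.9]{HW}, which concern subgroups,
and uses the familiar trick of correcting an element by a bounded factor (cf. \cite{AMS}). The shape of the
relators is borrowed from \cite{Olsh} and \cite{Hull}.

\section{Preliminary Information} \label{prelim}
Fix a hyperbolicity constant $\delta\ge 1$ for $\Gamma$. The symbol $O(\delta)$ denotes a quantity bounded in
absolute value by a universal multiple of $\delta$. We write $H^0$ for the set of elements of infinite order in $H$,
and $E=E(G)$. The following facts are standard; see \cite[Ch. 2, 5, 7, 8]{Ghys}, \cite[Ch. 3, 8--10]{CDP} and
\cite[III.H, III.$\Gamma$]{BH}.

\vspace{.15cm}
{\bf (G1)} The Gromov product $(x|y)_p=\frac12\bigl(d(x,p)+d(y,p)-d(x,y)\bigr)$ satisfies
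$(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$. The space $\Gamma\cup\partial\Gamma$ is compact. If $x_n$ and $y_n$
converge to different boundary points, then $(x_n|y_n)_1$ is bounded.

\vspace{.15cm}
{\bf (G2)} For every $\kappa$ there is $\kappa'$ with the following property. If $(p_{l-1}|p_{l+1})_{p_l}\le\kappa$ and
$d(p_l,p_{l+1})\ge\kappa'$ for all $l\in\Z$, then some geodesic line passes within $\kappa'$ of all the
points $p_l$, in their natural order.

\vspace{.15cm}
{\bf (G3)} An element $g\in G^0$ fixes exactly two boundary points, and two such elements share both or
none. The stabilizer $E(g)$ of this pair is the largest elementary subgroup containing $g$. Its pointwise stabilizer
$E^+(g)$ has finitely many elements of finite order. A non-elementary subgroup $H$ fixes no boundary point,
contains elements of $H^0$ with different fixed points, and satisfies $E(H)=\bigcap_{h\in H^0}E(h)$
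\cite[Prop. 1]{Olsh}. Elements of finite order in $G$ form finitely many conjugacy classes.

\vspace{.15cm}
{\bf (G4)} The {\it axis} $\Ax(g)$ of $g\in G^0$ is the union of all geodesic lines joining its fixed points. Its
stabilizer is $E(g)$. Each of these lines is $O(\delta)$-dense in $\Ax(g)$, and, up to an error $O(\delta)$, $g$ shifts it
along itself by the {\it translation length} $\tau(g)=\lim d(1,g^n)/n>0$. Moreover,
$\tau(g^n)=|n|\tau(g)$, and $\tau(g)\le d(x,gx)$ for all $x$.

\vspace{.15cm}
{\bf (G5)} For an axis $A$, let $\pi_A(x)$ be the set of points of $A$ nearest to $x$; its diameter is $O(\delta)$.
For points or sets $Y,Z$ put $d_A(Y,Z)=\diam\bigl(\pi_A(Y)\cup\pi_A(Z)\bigr)$. This function satisfies
the triangle inequality, $d_{gA}(gY,gZ)=d_A(Y,Z)$, and
$$d(x,y)\le d(x,A)+d_A(x,y)+d(y,A).$$
Unless $d_A(x,y)=O(\delta)$, this is an equality up to $O(\delta)$, and $[x,y]$ {\it follows} $A$ from $\pi_A(x)$ to
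$\pi_A(y)$, that is, stays $O(\delta)$-close to a segment of $A$ joining them. In particular,
$d_A(x,y)\le d(x,y)+O(\delta)$. Conversely, if a subsegment of $[x,y]$ of length $\ell$ lies within distance $c$ of $A$, then
$d_A(x,y)\ge\ell-2c-O(\delta)$. Thus the {\it overlap} $\diam\pi_A(B)$ of two axes measures, up to $O(\delta)$, how long they
follow each other.

\vspace{.15cm}
{\bf (G6)} For fixed $u,v\in G^0$, the overlaps of distinct axes $g\Ax(u)$, $h\Ax(v)$ are bounded independently of $g,h$.
(The pairs that come $O(\delta)$-close form finitely many $G$-orbits, and distinct axes have no common end.)

\vspace{.15cm}
{\bf (G7)} Suppose $\ell\ge12\delta$, and all subpaths of length at most $\ell$ of a non-constant path $\gamma$ in $\Gamma$
are geodesic. Then $\gamma$ is not closed, a geodesic joining its ends lies within $3\delta$ of $\gamma$, and the subpath
between any $y,z\in\gamma$ has length at most $2d(y,z)+O(\delta)$ \cite[III.H.1.13, 1.14]{BH}.

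A finitely generated group is hyperbolic if, for some $\ell$, each non-empty word representing $1$ has a non-geodesic subword
of length at most $\ell$, since it then has a Dehn presentation \cite[III.$\Gamma$.2.6]{BH}.

\section{Auxiliary Lemmas}
In this section $H$ is a $G$-subgroup and $K=C_H(E)$. The subgroup $K$ has finite index in $H$, so it is non-elementary.
We begin with the easy half of \cite[Thm. 1]{Olsh}.

\begin{lemma} \label{Gsub} We have $E(H)=E$, and $Ha\cap C_G(E)\neq\emptyset$ for every $a\in{\cal A}$.
\end{lemma}

\underline{Proof.} Take a homomorphism $\psi$ with $\psi(H)=\psi(G)$ that is injective on the union of the
subgroups $aE(H)a^{-1}$, $a\in{\cal A}\cup\{1\}$. Given $a\in{\cal A}$, choose $h\in H$ with $\psi(h)=\psi(a)$. Injectivity gives
$aea^{-1}=heh^{-1}$ for all $e\in E(H)$. Hence $E(H)$ is normal in $G$, so it equals $E$, and $h^{-1}a$ centralizes it. $\square$

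\begin{lemma} \label{transverse} If $Q\ne\emptyset$ is quasiconvex and small relative to $H$, then for some $u\in K^0$
$$\sup\{d_{g\Ax(u)}(p,q)~|~g\in G,~p,q\in Q\}<\infty.$$
\end{lemma}

\underline{Proof.} Let $D_n\subset G$ be the ball of radius $n$ about $1$. As $|H:K|<\infty$, condition $(*)$ gives elements
$h_n\in K\setminus D_nQ^{-1}QD_n$. Note that $h_n\notin D_n$. After passing to a subsequence, $h_n\to\alpha$ and
$h_n^{-1}\to\beta$ for some $\alpha,\beta\in\partial\Gamma$. Choose $f\in K$ with $f\alpha\ne\beta$ and put $u_n=fh_n$.
Then $u_n\to f\alpha$ and $u_n^{-1}\to\beta$, so the products $(u_n^{-1}|u_n)_1$ are bounded. By (G2), for large $n$ the
element $u_n$ has infinite order and all its powers lie within $\kappa'$ of $\Ax(u_n)$, where $\kappa'$ does not depend on $n$.

Suppose the supremum is infinite for $u=u_n$. By (G5), some geodesic with ends in a translate $gQ$ passes within
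$\kappa'+O(\delta)$ of two consecutive powers $u^l,u^{l+1}$. By quasiconvexity both powers lie in $gQD_c$, where $c$ does
not depend on $n$. Therefore $fh_n=u^{-l}u^{l+1}\in D_cQ^{-1}QD_c$, which is false for large $n$. $\square$

\begin{lemma} \label{connector} For any $u\in K^0$ there is $s\in K\setminus E(u)$ such that
$$E^+(u)\cap sE^+(u)s^{-1}\subseteq E.$$
\end{lemma}

\underline{Proof.} Let $T$ be the finite set of elements of finite order in $E^+(u)$. If $t\in T\setminus E$, then
$|K:C_K(t)|=\infty$. Indeed, otherwise $t$ would commute with a positive power of each $h\in H^0$, and so would lie in $E(H)=E$.
Thus the elements $s\in K$ with $s^{-1}(T\setminus E)s\cap T\ne\emptyset$ form finitely many cosets of subgroups of infinite
index in $K$. The subgroup $K\cap E(u)$ also has infinite index. By Neumann's lemma \cite{Neumann}, no group is a union of finitely
many cosets of subgroups of infinite index, so some $s\in K$ avoids all these sets. Since $s\Ax(u)\ne\Ax(u)$, the intersection
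$E^+(u)\cap sE^+(u)s^{-1}$ has no elements of infinite order. Hence it lies in $T\cap sTs^{-1}\subseteq E$. $\square$

\section{Small Cancellations over Hyperbolic Groups} \label{smallcanc}
Let $m\ge12$ and $\theta$ be integers, where $\theta\ge\delta$ and $\theta\ge d(1,e)$ for all $e\in E$. Put $L=m\theta$.
Since $E$ is normal, its elements move every vertex of $\Gamma$ by at most $\theta$.

\vspace{.15cm}
\underline{\bf Definition.} A conjugation-invariant set $\R\subseteq G^0$ is an {\it $(m,\theta)$-system} if

{\bf (R1)} $|\tau(r)-L|\le2\theta$ for all $r\in\R$;

{\bf (R2)} the axes of distinct elements of $\R$ have overlap at most $20\theta$;

{\bf (R3)} $E(r)=\langle r\rangle\times E$ for all $r\in\R$.

\vspace{.15cm}
Fix such a system, and let $\phi:G\to G_1=G/N$ be the quotient by $N=\langle\R\rangle$. The axes of elements of $\R$ are called
{\it $\R$-axes}. By (R2), each $\R$-axis $A$ belongs to a unique element $r_A\in\R$.

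We write $\alpha\lesssim\beta$ if $\alpha\le\beta+C\theta$, and $\alpha\approx\beta$ if $|\alpha-\beta|\le C\theta$, where $C$ is a
universal constant. In particular, $C$ depends neither on $m$ nor on the stage of any induction. These symbols occur finitely many
times in the paper, and {\it we fix $m$ once and for all so that every such error is less than $L/100$}.

\begin{lemma} \label{proj} Let $A\neq B$ be $\R$-axes, let $x\in\Gamma$, and let $Y$ be either a point or the axis $B$.

(a) $d(x,Y)\le d(x,A)+d_A(x,Y)+d(A,Y)$, and the two sides are $\approx$ unless $d_A(x,Y)\approx0$.

(b) $d_A(\rho x,x)\gtrsim L$ for all $\rho\in\langle r_A\rangle\setminus\{1\}$, and $d_A(\rho x,Y)\lesssim L/2$ for some
$\rho\in\langle r_A\rangle$. If $d_A(x,Y)\ge0.6L$, the latter $\rho$ satisfies $d(\rho x,Y)\lesssim d(x,Y)-0.1L$.

(c) If $d(x,B)\le d(x,A)$ or $d_B(x,A)\ge0.1L$, then $d_A(x,B)\approx0$.

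(d) If $g\in G^0$ and the overlap of $\Ax(g)$ with $A$ is at least $\tau(g)+0.1L$, then $g\in\langle r_A\rangle E$.
\end{lemma}

\underline{Proof.} (a) For a point this is (G5). For $Y=B$, apply (G5) to a point of $B$ nearest to $A$ for the upper bound,
and to a point of $B$ nearest to $x$ for the lower bound, using (R2).

(b) We have $\pi_A(\rho x)=\rho\pi_A(x)$, so the first sentence follows from (G4) and (R1). The second follows from (a), because
$d(\rho x,A)=d(x,A)$.

(c) Let $d(x,B)\le d(x,A)$. By (a), either $d_A(x,B)\approx0$ or $d(x,A)+d_A(x,B)\lesssim d(x,B)$, and the latter also gives
$d_A(x,B)\approx0$. Exchanging $A$ and $B$ in this statement, we see that $d_B(x,A)\ge0.1L$ forces $d(x,B)<d(x,A)$.

(d) By (G4), the overlap of $gA$ with $A$ is $\gtrsim0.1L$. So $gA=A$ by (R2), and (R3) applies. $\square$

\vspace{.15cm}
The metric $d_1$ of $G_1$ is given by $d_1(\phi(x),\phi(y))=\min_{w\in N}d(wx,y)$. Hence part (b) shows that, for $x,y\in G$,
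\begin{equation} \label{short}
d(x,y)=d_1(\phi(x),\phi(y))\quad\Longrightarrow\quad d_A(x,y)<0.6L \mbox{ for all $\R$-axes } A.
\end{equation}

\begin{lemma}[Greendlinger lemma] \label{green} If $x,y\in G$ are distinct and $\phi(x)=\phi(y)$, then $d_B(x,y)\ge0.9L$ for some
$\R$-axis $B$.
\end{lemma}

\underline{Proof.} Fix $x\in G$. If an $\R$-axis $A$ passes within distance $t$ of $x$, then $d(x,r_Ax)\lesssim2t+L$, so there are
only finitely many such axes. List all $\R$-axes as $A_1,A_2,\dots$ in order of non-decreasing distance from $x$, and put
$$M_j=\langle r_{A_1},\dots,r_{A_j}\rangle,\qquad \B_j=\{wA_i~|~w\in M_j,~i\le j\}.$$
Note that $r_B\in M_j$ for $B\in\B_j$. Since $N=\bigcup M_j$, it is enough to prove by induction on $j$ that
\begin{equation} \label{ind}
\mbox{for each } w\in M_j\setminus\{1\} \mbox{ there is } B\in\B_j \mbox{ with } d_B(x,wx)\ge0.9L.
\end{equation}
For $j=0$ there is nothing to prove. Assume (\ref{ind}) and write $M=M_j$, $\B=\B_j$, $A=A_{j+1}$, $t=d(x,A)$. If $A\in\B$, then
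$M_{j+1}=M$ and we are done. Otherwise no $M$-translate of $A$ is among $A_1,\dots,A_j$, and the ordering gives
\begin{equation} \label{order}
d(Mx,A)=t,\qquad d(Mx,B)\le t \mbox{ for all } B\in\B.
\end{equation}

{\bf Step 1: $d_A(x,z)\approx0$ for all $z\in Mx$.} Put $h(z)=d(z,A)-t\ge0$. We first show that for each $z\in Mx$ either
$d_A(x,z)\approx0$, or there is $z'\in Mx$ with
\begin{equation} \label{descent}
d_A(z,z')\approx0,\qquad h(z')\le h(z)-0.1L,\qquad d(z,z')\le d(z,A)+t+L.
\end{equation}
We may assume $z\ne x$, and take $B\in\B$ with $d_B(x,z)\ge0.9L$. As $x$ is a point of $Mx$ nearest to $A$, lemma \ref{proj}(b) gives
$d_B(x,A)<0.6L$. Hence $d_B(z,A)\ge0.3L$, and $d_A(z,B)\approx0$ by lemma \ref{proj}(c). If $d_B(x,A)\ge0.2L$, then also
$d_A(x,B)\approx0$, so $d_A(x,z)\approx0$.

Otherwise $d_B(z,A)\ge0.7L$, and so
$$d(z,A)\approx d(z,B)+d_B(z,A)+d(A,B).$$
Let $z'$ be a point of $Mx$ nearest to $B$. After applying a power of $r_B$ to it, we have $d_B(z',A)\lesssim L/2$. By (\ref{order}),
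$d(z',B)\le t\le d(z',A)$. So lemma \ref{proj}(c) gives $d_A(z',B)\approx0$, whence $d_A(z,z')\approx0$. The rest of (\ref{descent}) follows from
\begin{align*}
d(z',A)&\lesssim d(z,B)+L/2+d(A,B)\lesssim d(z,A)-0.2L,\\
d(z,z')&\le d(z,B)+d_B(z,A)+d_B(A,z')+t\lesssim d(z,A)+L/2+t.
\end{align*}

Since $h\ge0$, iterating (\ref{descent}) produces a finite sequence $z=z_0,z_1,\dots,z_n$ with $d_A(x,z_n)\approx0$. We must check that the
errors $d_A(z_{i-1},z_i)$ do not accumulate. Fix $p\in\pi_A(z)$. By (\ref{descent}),
$$2(z_{i-1}|z_i)_p\ge d(z_{i-1},A)+d(z_i,A)-d(z_{i-1},z_i)\ge h(z_i)-L.$$
We claim that $2(z|z_i)_p\ge h(z_i)-2L$ for all $i$. This is clear for $i=0$, and inductively (G1) gives
$$2(z|z_i)_p\ge\min\{h(z_{i-1})-2L,~h(z_i)-L\}-2\delta\ge h(z_i)-2L,$$
because $h(z_{i-1})\ge h(z_i)+0.1L$. Now let $i=\max\{0,n-30\}$. If $i>0$, then $h(z_i)\ge3L$, so $(z|z_i)_p\ge L/2$ and $[z,z_i]$ stays at
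distance at least $L/2$ from $p$. By (G5), $d_A(z,z_i)\approx0$. This holds trivially for $i=0$ too. At most $30$ steps lead from $z_i$ to $z_n$,
so $d_A(z,x)\approx0$.

\vspace{.15cm}
{\bf Step 2: ping-pong.} If $v\in M$ and $vA\ne A$, then $d(vx,vA)=t\le d(vx,A)$. So lemma \ref{proj}(c) and Step 1 give
\begin{equation} \label{neighbours}
d_A(x,vA)\approx0.
\end{equation}
Write $w\in M_{j+1}\setminus M$ as $w=v_0\rho_1v_1\cdots\rho_nv_n$ with $v_i\in M$, $\rho_i\in\langle r_A\rangle$ and $n\ge1$ minimal. Then all
$\rho_i\ne1$. Also $v_iA\ne A$ for $0<i<n$, since otherwise $v_i$ would commute with $r_A$ by (R3) and $n$ could be decreased. Put
$y_i=v_i\rho_{i+1}\cdots\rho_nv_nx$.

We show by descending induction that $d_A(x,y_i)\le0.01L$ for $i=n,\dots,1$. For $i=n$ this is Step 1. If it holds for $i+1$, then lemma
\ref{proj}(b) and (\ref{neighbours}) give
$$d_{v_iA}(y_i,A)=d_A(\rho_{i+1}y_{i+1},v_i^{-1}A)\gtrsim0.99L.$$
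Hence $d_A(y_i,v_iA)\approx0$ by lemma \ref{proj}(c), and $d_A(x,y_i)\approx0$ by (\ref{neighbours}), as required. Finally, by Step 1 again,
$$d_{v_0A}(x,wx)=d_A(v_0^{-1}x,\rho_1y_1)\gtrsim0.99L.$$
As $v_0A\in\B_{j+1}$, this proves (\ref{ind}) for $j+1$. $\square$

\vspace{.15cm}
Call a pair of vertices $(x,y)$ {\it thin} if $d_A(x,y)\le20\theta$ for all $\R$-axes $A$. Translates of thin pairs are thin.
The next lemma takes the place of annular diagrams.

\begin{lemma} \label{conj} Let $a,b,x,y\in G$, and suppose the pairs $(x,ax)$ and $(y,by)$ are thin. If $\phi(a)=\phi(b)$, then $b=waw^{-1}$ for some $w\in N$.
\end{lemma}

\underline{Proof.} Choose $g\in N\langle a\rangle$ minimizing $d(gx,y)$, and replace $a,x$ by $gag^{-1},gx$. This preserves the hypotheses and
the $N$-conjugacy class of $a$. Now $d(x,y)\le d(a^{\pm1}x,y)$, and (\ref{short}) applies to $x,y$. We show that $a=b$.

If not, lemma \ref{green} gives an $\R$-axis $A$ with $d_A(ay,by)\ge0.9L$. Put $B=a^{-1}A$. The triangle inequality along $ay,ax,x,y,by$ yields
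$$d_B(x,y)+d_A(x,y)\gtrsim0.9L.$$
By (\ref{short}) both summands are less than $0.6L$, so both are $\gtrsim0.3L$. Since $d_A(x,ax)\approx0$, lemma \ref{proj}(a) gives
\begin{align*}
d(x,A)+d_A(x,y)+d(y,A)&\approx d(x,y)\le d(ax,y)\\
&\lesssim d(ax,A)+d_A(x,y)+d(y,A).
\end{align*}
Thus $d(x,A)\lesssim d(ax,A)=d(x,B)$. The same computation for $B$ and $a^{-1}x$ gives $d(x,B)\lesssim d(a^{-1}x,B)=d(x,A)$. By (G5), the geodesic
$[x,y]$ therefore begins to follow $A$ and $B$ at points whose distance is $\approx0$, and it follows each of them for a length $\gtrsim0.3L$. So $A=B$ by (R2), and
$a=r_A^ne$ with $e\in E$ by (R3). As $d_A(x,ax)\approx0$, lemma \ref{proj}(b) forces $n=0$. But then $d(ay,y)\le\theta$ and $d_A(ay,by)\approx0$,
a contradiction. $\square$

\section{Main Construction} \label{construction}
Assume the hypotheses of theorem \ref{mainthm}, with $Q\ne\emptyset$. For each $H_i$ choose $u_i,s_i\in C_{H_i}(E)$ by lemmas \ref{transverse} and
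\ref{connector}. For each pair $j=(i,a)$ with $1\le i\le k$ and $a\in{\cal A}$, lemma \ref{Gsub} gives $c_j\in H_ia\cap C_G(E)$. Replacing $c_j$ by $s_ic_j$ if
necessary, we have $c_j\notin E(u_i)$. Choose numbers $\lambda_{jl}\in(1,1+1/m)$, $1\le l\le m$, that are different for different pairs $(j,l)$, and define
\begin{equation} \label{relator}
r_j=c_j\,u_i^{e_{j1}}\,s_i\,u_i^{e_{j2}}\cdots s_i\,u_i^{e_{jm}},\qquad e_{jl}=\lfloor\lambda_{jl}\theta/\tau(u_i)\rfloor.
\end{equation}
Each $r_j$ centralizes $E$. Let $\R$ be the set of all conjugates of the elements $r_j$.

\begin{lemma} \label{system} For all sufficiently large $\theta$, the set $\R$ is an $(m,\theta)$-system and every pair of elements of $Q$ is thin.
\end{lemma}

\underline{Proof.} Here ``bounded'' means bounded independently of $\theta$. Fix $j$ and drop the indices $i,j$. Put $p_l=cu^{e_1}su^{e_2}\cdots su^{e_l}$
for $1\le l\le m$, and extend this to $l\in\Z$ by $p_{l+m}=rp_l$. We call $[p_{l-1},p_l]$ a {\it block}, with {\it label} $(j,l\bmod m)$ and {\it carrier} $p_l\Ax(u)$,
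and use the same terms for its translates. A block lies at bounded distance from its carrier, and its length is $\lambda_{jl}\theta$ up to a bounded error.

The carrier after $p_l\Ax(u)$ is $p_ls\Ax(u)$ or $p_lc\Ax(u)$. As $s,c\notin E(u)$, adjacent blocks have different carriers, which have no common end. So the
products $(p_{l-1}|p_{l+1})_{p_l}$ are bounded. By (G2), for large $\theta$ the element $r$ has infinite order, and the blocks run in order along $\Ax(r)$ at bounded
distance from it. Hence $\tau(r)$ equals $\sum_l\lambda_{jl}\theta$ up to a bounded error, which gives (R1).

All blocks have length between $\theta/2$ and $2\theta$. If $p,q\in Q$ and $d_A(p,q)>20\theta$ for an $\R$-axis $A$, then $[p,q]$ runs along an entire block at bounded
distance. So the projections of $p$ and $q$ to its carrier are at least $\theta/3$ apart. For large $\theta$ this contradicts the choice of $u_i$.

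Since $r_j$ centralizes $E$, both (R2) and (R3) follow from the next claim: {\it if the overlap of $g\Ax(r_j)$ with $\Ax(r_{j'})$ exceeds $20\theta$, then $j=j'$ and
$g\in\langle r_j\rangle E$.}

The two corresponding broken lines run together, at bounded distance, for a length of at least $19\theta$. By (G6) there is $D$, independent of $\theta$, such that two blocks
running together for length $D$ have the same carrier. So a block of one line cannot run for length $D$ along each of two adjacent blocks of the other. Hence, away from the
ends of the common part, each vertex of either broken line is at bounded distance from a vertex of the other. Consequently, three consecutive blocks of the first line
match three consecutive blocks of the second: matched blocks have the same carrier, and the same endpoints up to a bounded error. The $\lambda_{jl}$ are distinct,
so for large $\theta$ matched blocks have the same label. In particular $j=j'$.

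Two adjacent blocks among the three have labels $(j,l)$ and $(j,l+1)$ with $1\le l<m$. After multiplying $g$ on both sides by powers of $r$, we may assume that $g$ preserves
the carriers $p_l\Ax(u)$ and $p_ls\Ax(u)$, and moves each of $p_{l-1},p_l,p_{l+1}$ by a bounded distance. The blocks are long, so $g$ does not swap the ends of either carrier. Thus
$$p_l^{-1}gp_l\in E^+(u)\cap sE^+(u)s^{-1}\subseteq E,$$
and $g\in E$ because $E$ is normal. $\square$

\section{Proof of Theorem \ref{mainthm}}
\underline{Proof.} Let $F\ni1$ be a finite set of representatives of the conjugacy classes of elements of finite order in $G$. We may assume $F\subseteq Q$. Indeed, if
$Q=\emptyset$ we can take $Q=F$. Otherwise $Q\subseteq Q\cup F\subseteq QP$ for some finite $P$, so $Q\cup F$ is quasiconvex and satisfies $(*)$.

For each $f\in F\setminus E$ choose $g_f\in G^0$ with $f\notin E(g_f)$. Add $G$ and the non-elementary subgroups $\langle f,g_f\rangle$ to the list of the $H'_i$. In each
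subgroup on this list fix two elements of infinite order with different axes. Take $\theta$ so large that lemma \ref{system} holds, and that $\tau(g)\le\theta$ and $d(1,\Ax(g))\le\theta$
for each of these finitely many elements $g$. Let $\phi:G\to G_1=G/N$ be the quotient by the system $\R$ of section \ref{construction}.

\vspace{.15cm}
{\bf Part 3).} For $j=(i,a)$ we have $r_j\in H_iaH_i$. So $\phi(a)\in\phi(H_i)$ for all $a\in{\cal A}$.

\vspace{.15cm}
{\bf Part 8).} Let $g,g'$ be the elements fixed in $H'_i$, and suppose $\phi(g^n)=\phi(g'^{\,l})$ with $(n,l)\ne(0,0)$. Since $g^n\ne g'^{\,l}$, lemma \ref{green} gives an $\R$-axis $A$ with
$d_A(g^n,g'^{\,l})\ge0.9L$. By symmetry we may assume $d_A(1,g^n)\ge0.45L$. Then the overlap of $\Ax(g)$ with $A$ is $\gtrsim0.45L$, and $g\in\langle r_A\rangle E$ by lemma \ref{proj}(d).
This gives $\tau(g)\gtrsim L$, although $\tau(g)\le\theta$. So $\phi(g)$ and $\phi(g')$ generate infinite cyclic subgroups with trivial intersection, and $\phi(H'_i)$ is non-elementary.
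In particular, so is $G_1$.

\vspace{.15cm}
{\bf Part 1).} By (G7) it suffices to show that each non-empty word representing $1$ in $G_1$ has a subword of length at most $3L$ that is not geodesic in $G_1$. Suppose some word has no such subword, and let
$\gamma$ be the path from $1$ in $\Gamma$ that it labels. Its subpaths of length at most $3L$ are geodesic, so by (G7) it ends at some $w\in N\setminus\{1\}$. By lemma \ref{green}, $[1,w]$ follows
an $\R$-axis $A$ for a length $\gtrsim0.9L$. By (G7) again, $\gamma$ has vertices $y,z$ with $d(y,z)\approx d_A(y,z)\approx0.8L$, and the subpath between them has length at most $3L$.
Its label is geodesic in $G_1$, which contradicts (\ref{short}).

\vspace{.15cm}
{\bf Part 2).} Let $p,q\in Q$, and choose $w\in N$ minimizing $d(wp,q)$. For every $\R$-axis $A$, thinness and (\ref{short}) give
$$d_A(wp,p)\le d_A(wp,q)+d_A(q,p)<0.6L+20\theta<0.9L.$$
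So $w=1$ by lemma \ref{green}, that is, $d_1(\phi(p),\phi(q))=d(p,q)$. Now let $S\subseteq Q$ be quasiconvex. Geodesics between points of $S$ map to geodesics, and these stay
uniformly close to $\phi(S)$. As $G_1$ is hyperbolic, so do all other geodesics with the same ends.

\vspace{.15cm}
{\bf Parts 4) and 5).} Let $a,b\in Q$ and $\phi(gag^{-1})=\phi(b)$. Since $1\in Q$, the pairs $(g,ga)$ and $(1,b)$ are thin. Lemma \ref{conj}, applied to $gag^{-1}$ and $b$ with $x=g$ and $y=1$, gives
$w\in N$ with $(wg)a(wg)^{-1}=b$. Thus every element conjugating $\phi(a)$ to $\phi(b)$ lifts to an element conjugating $a$ to $b$. This proves 4) and, for $a=b$, also 5).

\vspace{.15cm}
{\bf Parts 6) and 7).} As $F\subseteq Q$, part 4) shows that the map in 7) is injective, and this implies 6). For surjectivity, suppose that a coset $gN$ has finite order in $G_1$ but consists of elements of infinite order.
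Choose $g$ in it with $\tau(g)$ within $1$ of the infimum. We have $g^n\in N\setminus\{1\}$ for some $n$. Lemma \ref{green}, applied to $x$ and $g^nx$ for a vertex $x\in\Ax(g)$, gives an $\R$-axis $A$ whose overlap
with $\Ax(g)$ is at least $0.9L$.

If $\tau(g)\le0.8L$, then $gN$ meets $E$ by lemma \ref{proj}(d), a contradiction. If $\tau(g)>0.8L$, let $y\in\Ax(g)$ be the point where $\Ax(g)$, oriented in the direction of translation, begins to follow $A$. Then
$d_A(y,gy)\gtrsim0.8L$, and lemma \ref{proj}(b) gives $\rho\in N$ with
$$\tau(\rho^{-1}g)\le d(\rho y,gy)\lesssim d(y,gy)-0.1L\approx\tau(g)-0.1L.$$
This contradicts the choice of $g$.

\vspace{.15cm}
{\bf Part 9).} The subgroup $\phi(E)$ is finite and normal, so it lies in $E(G_1)$. Conversely, by 7) any element of $E(G_1)$ is conjugate to $\phi(f)$ for some $f\in F$, and then $\phi(f)\in E(G_1)$.
If $f\notin E$, the subgroup $\phi(\langle f,g_f\rangle)\le E(G_1)\langle\phi(g_f)\rangle$ is elementary, contrary to 8). So $f\in E$, and the given element lies in $\phi(E)$. $\square$

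\end{document}
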